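\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Convexity of the phase-locked region in the Kuramoto model\\ and its relationship to distance-hereditary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
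\maketitle

\begin{abstract}
We determine the graphs on which the frequency vectors admitting a stable phase-locked state of the Kuramoto model form a convex set, answering a question of Bronski, Carty and DeVille. They are exactly the distance-hereditary graphs, those in which every induced path is a shortest path. In the first part we show that on such a graph the stable state is unique, and that the critical coupling is a norm of the frequency vector, given exactly by a semidefinite program. In the second part we show that on every other connected graph convexity fails for all positive edge weights, and uniqueness fails for some vertex weights. We also prove that convexity holds for every choice of edge weights if and only if the graph has no cycle of length five or more.
\end{abstract}

{\bf Keywords:} Kuramoto model, convex analysis, distance-hereditary graphs, semidefinite programming

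{\bf AMS subject classifications:} 34C15, 34D06, 05C75, 52A20, 90C22

\section{Introduction}

This paper concerns the Kuramoto model on a network,
\begin{equation}\label{eq:K}
\frac{d}{dt}\theta_j=\omega_j+\sum_{k=1}^N a_{jk}\sin(\theta_k-\theta_j),\qquad j=1,\dots,N,
\end{equation}
where the matrix $A=(a_{jk})$ is symmetric and nonnegative. It is a standard model of synchronization, and its fixed points are the operating points of a lossless power grid; see the surveys \cite{Acebron,DB}.

In a rotating frame the frequencies sum to zero. The {\em phase-locked region} $\mc D_A$ is the set of frequency vectors $\omega$ for which \eqref{eq:K} has a stable fixed point. Locating its boundary is the basic problem of phase-locking on networks, and in general only separate necessary and sufficient conditions are available \cite{DCB,DB}.

There are two classical exceptions. On a tree with unit weights \cite{DT,DCB}, a stable fixed point exists if and only if
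\[
\Big|\sum_{j\in S}\omega_j\Big|<1\quad\text{for every set $S$ cut off by the removal of one edge.}
\]
On the complete graph with unit weights \cite{AR,MS,VM1}, one exists if and only if
\[
v<\sum_{j=1}^N\sqrt{v-\omega_j^2}\quad\text{for some }v\ge\max_j\omega_j^2 .
\]
Verwoerd and Mason \cite{VM2} also computed the critical coupling of complete bipartite graphs. The region of a tree is plainly convex, and Bronski, DeVille and Park \cite{BDP} proved convexity for the complete graph. Bronski, Carty and DeVille \cite{BCD} concluded that the latter region is the unit ball of a {\em Kuramoto norm}, and derived synchronization conditions by comparing this ball with polytopes; see also \cite{GGA}. Their method depends on convexity, and they closed by asking which networks have a convex region.

We show that the answer is the class of distance-hereditary graphs. It contains trees, complete multipartite graphs, threshold graphs and all connected cographs. On these graphs we obtain a necessary and sufficient condition for phase-locking, a formula for the Kuramoto norm, and uniqueness of the stable state. On any other graph, however it is weighted, no convex condition on $\omega$ can be both necessary and sufficient.

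The idea is the following. Each oscillator feels a field, the weighted sum of the phasors of its neighbors. On a star or a complete graph, the stable state makes all of these fields as strong as the frequencies allow, even in competition with ``states'' whose phasors are vectors of higher dimension. We prove that this property survives when two networks are merged along a cut of rank one. Each half responds to the other through an increasing concave function of one variable, and stability means exactly that the composition of the two responses has slope less than one. For the converse, we use the distance from a suitable vertex to find a supporting hyperplane that meets the closure of the region in a curved set.

Several ingredients have precedents in power systems. The semidefinite relaxation is the one studied by Lavaei and Low \cite{LL}. Sets of feasible injections are known not to be convex in general \cite{LH}. Zhang and Tse \cite{ZT} showed that on a lossless cycle, and on some related networks, the relaxation gives the {\em convex hull} of this set. Dvijotham, Mallada and Simpson-Porco \cite{DMS} solved the power flow equations on trees by taking the largest fixed point of a monotone concave map. We use the same device, with field strengths in place of bus voltages.

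The same graphs have also appeared recently in the study of {\em identical} oscillators. Wu and Brandes \cite{WB1,WB2} used twin vertices to prove global synchronization on threshold graphs and related families. Wu \cite{Wu} treats global synchronization for matrices of rank-width one, the weighted counterpart of distance-hereditary graphs. We claim no novelty for the case $\omega=0$ of our uniqueness statement. Our subject is the whole set of frequency vectors, up to the locking threshold.

\section{Convex geometry and the phase-locked region of a network}

\subsection{Background and Previous Results}

\begin{define}
A {\bf network} is a symmetric nonnegative $N\times N$ matrix $A$, with $N\ge2$ and zero diagonal, whose graph $\{jk:a_{jk}>0\}$ is connected. A {\bf weighting} of a connected graph $G$ is a network whose graph is $G$. We identify $G$ with its adjacency matrix, and write $\R^N_0=\{\omega\in\R^N:\sum_j\omega_j=0\}$.
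\end{define}

It will be essential to give the oscillators amplitudes as well as phases.

\begin{define}
A {\bf state} is a vector $z\in(\C\setminus\{0\})^N$. We write $z_j=\sqrt{x_j}\,e^{\I\theta_j}$ and call $x$ the vector of (squared) {\bf amplitudes}. The {\bf field} at $j$ is $H_j(z)=(Az)_j$, and the real numbers $\kappa_j(z),\omega_j(z)$ are defined by
\[
z_j\overline{H_j(z)}=\kappa_j(z)+\I\,\omega_j(z).
\]
The state is {\bf stable} if the quadratic form
\[
Q_z(\phi)=\sum_{j<k}a_{jk}\Re(z_j\bar z_k)(\phi_j-\phi_k)^2
\]
is positive for every nonconstant $\phi\in\R^N$. States that differ by a common rotation are regarded as the same.
\end{define}

Thus $\theta$ is a fixed point of \eqref{eq:K} with weights $a_{jk}\sqrt{x_jx_k}$ and frequencies $\omega(z)\in\R^N_0$. The matrix of $Q_z$ is $\partial\omega/\partial\theta$, which is minus the Jacobian of the flow. Stability therefore has the same meaning as in \cite{BDP,BCD}: zero is a simple eigenvalue of the Jacobian, and all the others are negative.

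\begin{define}
A {\bf relaxed state} is a Hermitian matrix $X\succeq0$. We write it as a Gram matrix, $X_{jk}=\ip{\xi_j}{\xi_k}$, with the inner product linear in its first argument, and set
\[
\kappa_j(X)+\I\,\omega_j(X)=\sum_k a_{jk}X_{jk},\qquad h_j(X)=\Big|\sum_k a_{jk}\xi_k\Big|^2=(AXA)_{jj}.
\]
\end{define}

These quantities are linear in $X$. For $X=zz^*$ they reduce to $\kappa_j(z)$, $\omega_j(z)$ and $|H_j(z)|^2$. We compare three subsets of $\R^N_0$:
\begin{align*}
\mc D_A&=\{\omega(z): |z_j|=1\text{ for all }j,\ z\text{ stable}\},\\
\mc F_A&=\{\omega(z): |z_j|=1\text{ for all }j\},\\
\mc S_A&=\{\omega(X): X\succeq0,\ X_{jj}=1\text{ for all }j\}.
\end{align*}
Clearly $\mc D_A\subseteq\mc F_A\subseteq\mc S_A$, and the last two sets are compact. The set $\mc S_A$ is convex, and it is symmetric under $\omega\mapsto-\omega$ by complex conjugation.

\begin{lem}\label{lem:basic}
If $z$ is stable, then $\kappa_j(z)>0$ for all $j$, and every vector of $\R^N_0$ near $\omega(z)$ is attained by a nearby stable state with the same amplitudes. In particular $\mc D_A$ is an open neighborhood of $0$.
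\end{lem}
\begin{proof}
We have $\kappa_j(z)=Q_z(e_j)$. The second claim is the inverse function theorem, applied modulo rotations. Finally, $z=(1,\dots,1)$ is stable.
\end{proof}

\begin{define}[Howorka \cite{Howorka}]
A connected graph is {\bf distance-hereditary} if each of its induced paths is a shortest path between its endpoints.
\end{define}

Connected induced subgraphs inherit this property. A vertex is {\em pendant} if it has degree one, and two vertices are {\em twins} if they have the same neighbors apart from each other. We need one classical fact.

\begin{thm}[Bandelt and Mulder \cite{BM}]\label{thm:BM}
Every distance-hereditary graph with at least two vertices has a pendant vertex or a pair of twins.
\end{thm}

\subsection{The classification}

\begin{thm}\label{thm:main}
For a connected graph $G$ with at least two vertices, the following are equivalent.
\begin{enumerate}
\item $G$ is distance-hereditary.
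\item $\mc D_G$ is convex.
\item $\mc F_G$ is convex.
\item $\mc D_G=\inte\mc S_G$ and $\mc F_G=\mc S_G$.
\item For all vertex weights $m_j>0$ and all $\omega$, the system \eqref{eq:K} with $a_{jk}=m_jm_k$ on the edges of $G$ has at most one stable fixed point.
\end{enumerate}
If $G$ is not distance-hereditary, then neither $\mc D_A$ nor $\mc F_A$ is convex for any weighting $A$ of $G$.
\end{thm}

So the graphs that are convex for unit weights are the same as those that are convex for some weights. Asking for all weights gives a smaller class.

\begin{thm}\label{thm:all}
The region $\mc D_A$ is convex for every weighting $A$ of a connected graph $G$ if and only if $G$ has no cycle (induced or not) of length five or more.
\end{thm}

Theorem \ref{thm:main} is proved in Sections \ref{sec:max} and \ref{sec:non} and Appendix \ref{app:multi}. Theorem \ref{thm:all} is proved in Appendix \ref{app:all}.

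\begin{example}
Take the cycle on five vertices. If $\omega_1=-2$, then any fixed point can be rotated to the form $\theta=(-\pi/2,0,\psi,\psi',0)$, and
\[
\omega=\big(-2,\ 1-\sin\psi,\ \sin\psi+\sin(\psi-\psi'),\ \sin\psi'-\sin(\psi-\psi'),\ 1-\sin\psi'\big).
\]
The choices $(\psi,\psi')=(\pi/2,\pi/2)$ and $(\pi/2,0)$ give $(-2,0,1,1,0)$ and $(-2,0,2,-1,1)$. Both lie in the closure of $\mc D_G$, since no angle across an edge exceeds $\pi/2$. Their midpoint would require $\sin\psi=1$ and $\sin\psi'=\cos\psi'=1/2$, so it admits no fixed point at all.
\end{example}

\begin{example}
Density is no guide to convexity. Deleting any matching from the complete graph leaves a complete multipartite graph, whose region is convex. If $N\ge5$, deleting just the three edges $12$, $23$, $34$ leaves the induced path $3,1,4,2$, whose ends are at distance two. The region of this graph is not convex.
\end{example}

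\section{Maximal States and Merging Networks}\label{sec:max}

\subsection{The maximum property}

\begin{define}
Let $x\in\R^N$ and $\omega\in\R^N_0$. A relaxed state $X$ is {\bf feasible} for $(x,\omega)$ if $\omega(X)=\omega$ and $X_{jj}\le x_j$ for all $j$. The pair $(x,\omega)$ is {\bf admissible} if some feasible $X$ has $X_{jj}<x_j$ for all $j$. We put
\[
h_j^*(x,\omega)=\max\{h_j(X):X\text{ is feasible for }(x,\omega)\},
\]
with the value $-\infty$ if nothing is feasible.
\end{define}

Since $h_j(X)$ and the constraints are linear in $X$, the function $h_j^*$ is concave. It is also nondecreasing in $x$.

If $z$ is stable with amplitudes $x$, then $(x,\omega(z))$ is admissible. Indeed, for small $\epsilon>0$, Lemma \ref{lem:basic} gives a state $\tilde z$ with amplitudes $x$ and $\omega(\tilde z)=(1+\epsilon)\omega(z)$, and we can take $X=\tilde z\tilde z^*/(1+\epsilon)$.

\begin{define}
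A network has the {\bf maximum property} if, for each admissible $(x,\omega)$, there is exactly one stable state $z$ with amplitudes $x$ and frequencies $\omega$, and this state satisfies
\[
|H_j(z)|^2=h_j^*(x,\omega)\qquad\text{for all }j.
\]
\end{define}

\begin{remark}\label{rem:scale}
The property is unchanged when $a_{jk}$ is replaced by $m_jm_ka_{jk}$ with $m_j>0$. The substitution $z_j\mapsto m_jz_j$, $\xi_j\mapsto m_j\xi_j$ identifies the two networks: it preserves $\omega$ and $Q_z$, and it multiplies each $x_j$ and $h_j$ by a positive constant.
\end{remark}

\begin{lem}\label{lem:vec}
Let $v,x_1,\dots,x_n>0$. Suppose that $\xi_0,\dots,\xi_n$ are vectors in a complex inner product space with $0<|\xi_0|^2\le v$, and with $|\xi_j|^2\le x_j$ and $\Im\ip{\xi_j}{\xi_0}=p_j$ for $j\ge1$. Then
\[
|\xi_1+\dots+\xi_n|^2\le \ell(v):=\frac1v\Big(\sum_jp_j\Big)^2+\Big(\sum_j\sqrt{x_j-p_j^2/v}\Big)^2 .
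\]
Equality holds if the vectors are complex numbers with $|\xi_0|^2=v$, $|\xi_j|^2=x_j$ and $\Re(\xi_j\bar\xi_0)\ge0$.
\end{lem}
\begin{proof}
Let $v_0=|\xi_0|^2$, and write $\xi_j=\I p_j\xi_0/v_0+\eta_j$. Then $\eta_j$ is orthogonal to $\I\xi_0$ in the real inner product, and $|\eta_j|^2\le x_j-p_j^2/v_0$. The triangle inequality for $\sum\eta_j$ gives the bound $\ell(v_0)$, and also the equality case. For $v>v_0$ put $r_j=(x_j-p_j^2/v)^{1/2}>0$. By Cauchy--Schwarz,
\[
v^2\ell'(v)=\Big(\sum_jr_j\Big)\Big(\sum_j p_j^2/r_j\Big)-\Big(\sum_jp_j\Big)^2\ge0 ,
\]
so $\ell(v_0)\le\ell(v)$.
\end{proof}

\begin{prop}\label{prop:base}
Stars and complete graphs have the maximum property. Consequently, so does every network with two or three vertices.
\end{prop}

\begin{proof}
Fix an admissible pair $(x,\omega)$. When comparing a stable state $z$ with a feasible $X$ we may, by linearity, replace $X$ by $(X+zz^*)/2$. This makes the vector $\xi_0$ below nonzero.

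\fbox{{\bf Case 1:} Stars.} Label the center $0$. For a leaf $j$ we have $z_j\bar z_0=\kappa_j+\I\omega_j$, and $Q_z(\phi)=\sum_{j\ne0}\kappa_j(\phi_j-\phi_0)^2$. Admissibility gives $\omega_j^2<x_jx_0$. So there is exactly one stable state, given by $\kappa_j=(x_jx_0-\omega_j^2)^{1/2}$. If $X$ is feasible, then $h_j(X)=X_{00}\le x_0=|H_j(z)|^2$ at each leaf, and $h_0(X)\le|H_0(z)|^2$ by Lemma \ref{lem:vec}.

\fbox{{\bf Case 2:} Complete graphs.} Here the stability criterion is essentially that of \cite{BDP}. Consider the concave function
\[
f(v)=\sum_j(x_jv-\omega_j^2)^{1/2},\qquad v\ge\max_j\omega_j^2/x_j .
\]
For a state $z$ with amplitudes $x$ and frequencies $\omega$, put $Z=\sum_jz_j$, $v=|Z|^2$ and $q_j=\kappa_j+x_j$. Then
\[
z_j\bar Z=q_j+\I\omega_j,\qquad v=\sum_jq_j,\qquad Q_z(\phi)=\sum_jq_j\phi_j^2-\Big|\sum_jz_j\phi_j\Big|^2 .
\]
Stability forces all $q_j>0$, and then $v=f(v)$. Assume that all $q_j>0$, and define $T:\R^N\to\C=\R^2$ by $T\phi=\sum z_j\phi_j$. The $2\times2$ matrix $T\diag(q)^{-1}T^{\mathsf T}$ has trace $\sum x_j/q_j=2f'(v)$. One of its eigenvalues is $1$, because the constants lie in the kernel of $Q_z$. The state is stable exactly when the other eigenvalue is less than $1$, that is, when $f'(v)<1$.

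Let $X$ be feasible, and put $\xi_0=\sum_j\xi_j$ and $v(X)=|\xi_0|^2$. Since $\Im\ip{\xi_j}{\xi_0}=\omega_j$, Cauchy--Schwarz gives
\begin{equation}\label{eq:sub}
v(X)=\sum_j\Re\ip{\xi_j}{\xi_0}\le f(v(X)).
\end{equation}
If $z$ is stable, then by concavity $v$ is the largest solution of $v\le f(v)$. This determines $v$, hence $q$, hence $z$ up to rotation. It also gives $v(X)\le v$. Lemma \ref{lem:vec}, applied to $\xi_0$ and the $\xi_k$ with $k\neq j$, now gives $h_j(X)\le|H_j(z)|^2$.

For existence, choose a feasible $X$ with all $X_{jj}<x_j$. After adding a small multiple of the identity, we may assume $v(X)>0$. Then \eqref{eq:sub} is strict. As $f$ is concave and $f(v)/v\to0$, there is $v>v(X)$ with $f(v)=v$ and $f'(v)<1$. Put $z_j=\big((x_jv-\omega_j^2)^{1/2}+\I\omega_j\big)/\sqrt v$. Then $Z=\sqrt v$, and $z$ is the required stable state.

Finally, a network with at most three vertices is a star or a triangle, and its edge weights can be written as $m_jm_k$. Remark \ref{rem:scale} applies.
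\end{proof}

\subsection{Merging networks}

We first compute how the field at a vertex responds to the amplitude at that vertex.

\begin{lem}\label{lem:resp}
Let $A$ have the maximum property, let $s$ be a vertex, and let $z$ be a stable state with amplitudes $x$ and frequencies $\omega$. Let $L$ be the positive definite matrix of $Q_z$ on $\{\phi_s=0\}$. Define $T\phi=\I\sum_{j\ne s}a_{sj}z_j\phi_j\in\C=\R^2$ and $\chi=TL^{-1}T^{\mathsf T}$. Then $h_s^*$ is differentiable in $x_s$ at $(x,\omega)$, and
\[
\frac{\partial h_s^*}{\partial x_s}(x,\omega)=\det\chi .
\]
\end{lem}
\begin{proof}
Hold $x_j$ and $\omega_j$ fixed for $j\neq s$, and replace $z_s$ by a nearby $w\in\C$. By the implicit function theorem, the equations $\omega_j(z)=\omega_j$ for $j\ne s$ determine the phases $\theta_j$ as smooth functions of $w$. Linearizing them gives $L\,\delta\theta=T^{\mathsf T}\delta w$. The field $Z(w)=H_s$ therefore has derivative $\chi$ at $w=z_s$.

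These nearby states are stable. They have frequency vector $\omega$, since frequencies sum to zero. Hence $|Z(w)|^2$ equals $h_s^*$ evaluated at $x_s=|w|^2$. Moreover $Z(e^{\I\psi}w)=e^{\I\psi}Z(w)$ for small $\psi$, and $Z\ne0$ by Lemma \ref{lem:basic}. In the area-preserving coordinates $(\frac12|w|^2,\arg w)$ and $(\frac12|Z|^2,\arg Z)$, the derivative of $w\mapsto Z$ is thus triangular, with diagonal entries $\partial h_s^*/\partial x_s$ and $1$.
\end{proof}

The following operation is Cunningham's split composition \cite{Cunningham}, with weights.

\begin{define}
Let $A_1$ and $A_2$ be networks on disjoint vertex sets $V_1\cup\{s\}$ and $V_2\cup\{t\}$. Write $b_j=(A_1)_{js}$ and $c_k=(A_2)_{kt}$. Their {\bf merge} is the network on $V_1\cup V_2$ that agrees with $A_1$ on $V_1$, agrees with $A_2$ on $V_2$, and has $a_{jk}=b_jc_k$ for $j\in V_1$, $k\in V_2$. A network is {\bf decomposable} if it can be built by repeated merging from networks with at most three vertices.
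\end{define}

\begin{thm}\label{thm:merge}
If $A_1$ and $A_2$ have the maximum property, then so does their merge $A$.
\end{thm}

\begin{proof}
Given a state $z$ of $A$, put
\[
Z_1=\sum_{j\in V_1}b_jz_j,\qquad Z_2=\sum_{k\in V_2}c_kz_k .
\]
Let $z^1$ be $z|_{V_1}$ extended by $z^1_s=Z_2$, and let $z^2$ be $z|_{V_2}$ extended by $z^2_t=Z_1$. The fields at the vertices of $V_1$ and $V_2$ are unchanged, while $H_s(z^1)=Z_1$ and $H_t(z^2)=Z_2$. Conversely, two states with $z^1_s=H_t(z^2)$ and $z^2_t=H_s(z^1)$ arise from a state of $A$. The same construction on Gram vectors turns a relaxed state $X$ into relaxed states $X^1,X^2$. We write
\[
\alpha(X)=h_s(X^1)=X^2_{tt},\qquad \beta(X)=h_t(X^2)=X^1_{ss}.
\]

Fix an admissible pair $(x,\omega)$ for $A$. Extend $\omega|_{V_1}$ and $\omega|_{V_2}$ to vectors $\omega^1$ and $\omega^2$ with sum zero, and define
\[
g_1(\beta)=h_s^*\big((x|_{V_1},\beta),\omega^1\big),\qquad g_2(\alpha)=h_t^*\big((x|_{V_2},\alpha),\omega^2\big),\qquad g=g_2\circ g_1 ,
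\]
with $g_2(-\infty)=-\infty$. These functions are concave, nondecreasing and bounded above. Let $J_1$ and $J_2$ be the open half-lines on which the arguments of $h^*_s$ and $h^*_t$ are admissible. By Lemma \ref{lem:resp}, $g_1$ is differentiable on $J_1$ and $g_2$ on $J_2$. Every feasible $X$ satisfies
\begin{equation}\label{eq:sub2}
\alpha(X)\le g_1(\beta(X)),\qquad \beta(X)\le g_2(\alpha(X))\le g(\beta(X)).
\end{equation}

\fbox{{\bf Step 1:} Stability.} Let $z$ have amplitudes $x$ and frequencies $\omega$, and put $\alpha=|Z_1|^2$, $\beta=|Z_2|^2$. We claim that $z$ is stable if and only if $z^1,z^2$ are stable states and $g'(\beta)<1$.

For $\phi=(\phi^1,\phi^2)\in\R^{V_1}\times\R^{V_2}$, expanding the terms that join $V_1$ to $V_2$ gives
\begin{equation}\label{eq:Q}
Q_z(\phi)=Q_{z^1}(\phi^1,0)+Q_{z^2}(\phi^2,0)-2\,T_1\phi^1\cdot T_2\phi^2 ,
\end{equation}
where $T_1\phi^1=\I\sum b_jz_j\phi_j$, $T_2\phi^2=\I\sum c_kz_k\phi_k$, and the dot is the inner product of $\R^2$. Suppose that $z$ is stable. Testing with the indicator of $V_1$ gives $\Re(Z_1\bar Z_2)>0$, so $z^1$ and $z^2$ are states. Testing with $\phi^2=0$, and then with $\phi^1=0$, shows that they are stable.

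Now assume only that $z^1,z^2$ are stable. By the maximum property, $\alpha=g_1(\beta)$ and $\beta=g_2(\alpha)$. Let $L_1,\chi_1$ and $L_2,\chi_2$ be as in Lemma \ref{lem:resp}. By \eqref{eq:Q}, the matrix of $Q_z$ is congruent to
\[
\begin{pmatrix}I&-R\\-R^{\mathsf T}&I\end{pmatrix},\qquad R=L_1^{-1/2}T_1^{\mathsf T}T_2L_2^{-1/2}.
\]
The eigenvalues of this matrix other than $1$ are $1\pm\sigma$, where $\sigma$ runs over the nonzero singular values of $R$. The numbers $\sigma^2$ are the nonzero eigenvalues of the $2\times2$ matrix $\chi_1\chi_2$. One eigenvalue of $\chi_1\chi_2$ is $1$, because the constants lie in the kernel of $Q_z$. The other is therefore
\[
\det\chi_1\det\chi_2=g_1'(\beta)\,g_2'(\alpha)=g'(\beta).
\]
So $Q_z$ is positive semidefinite with a one-dimensional kernel exactly when $g'(\beta)<1$. This proves the claim.

\fbox{{\bf Step 2:} Maximality and uniqueness.} Let $z$ be stable. Then $g(\beta)=\beta$ and $g'(\beta)<1$, so concavity gives $g(\tilde\beta)<\tilde\beta$ for all $\tilde\beta>\beta$. By \eqref{eq:sub2}, every feasible $X$ has $\beta(X)\le\beta$ and $\alpha(X)\le g_1(\beta)=\alpha$. Thus $X^1$ is feasible for the amplitudes and frequencies of $z^1$, and $X^2$ for those of $z^2$. The maximum property of $A_1$ and $A_2$ gives $h_j(X)\le|H_j(z)|^2$ at every vertex of $A$.

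A second stable state $\tilde z$ has the same $\beta$, the largest fixed point of $g$, and so the same $\alpha$. Hence $\tilde z^1=e^{\I\psi_1}z^1$ and $\tilde z^2=e^{\I\psi_2}z^2$. The nonzero number $\tilde Z_2$ equals both $e^{\I\psi_1}Z_2$ and $e^{\I\psi_2}Z_2$, so $\tilde z$ is a rotation of $z$.

\fbox{{\bf Step 3:} Existence.} Choose a feasible $X$ and $\delta>0$ with $X_{jj}+\delta<x_j$ for all $j$. Take $0<\epsilon<\delta\min(|b|^2,|c|^2)$, and put $\alpha_0=\alpha(X)+\epsilon$ and $\beta_0=\beta(X)+\epsilon$. The matrices $X^1,X^2$ show that $\beta_0\in J_1$ and $\alpha_0\in J_2$. Adding $\delta$ to the diagonal entries of $X^1$ indexed by $V_1$ shows that
\[
g_1(\beta_0)\ge\alpha(X)+\delta|b|^2>\alpha_0 .
\]
In the same way $g_2(\alpha_0)>\beta_0$, so $g(\beta_0)>\beta_0$. On $[\beta_0,\infty)$ the function $g$ is differentiable, concave and bounded. Hence there is $\beta>\beta_0$ with $g(\beta)=\beta$ and $g'(\beta)<1$.

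Let $\alpha=g_1(\beta)$. Let $z^1,z^2$ be the stable states of $A_1,A_2$ with amplitudes $(x|_{V_1},\beta)$, $(x|_{V_2},\alpha)$ and frequencies $\omega^1,\omega^2$. Then $|H_s(z^1)|^2=\alpha$ and $|H_t(z^2)|^2=\beta$. The two numbers
\[
z^1_s\,\overline{H_s(z^1)}\qquad\text{and}\qquad H_t(z^2)\,\overline{z^2_t}
\]
both have modulus $\sqrt{\alpha\beta}$ and imaginary part $\sum_{k\in V_2}\omega_k$. Both have positive real part, by Lemma \ref{lem:basic}, so they are equal. If we rotate $z^2$ so that $z_t^2=H_s(z^1)$, it follows that $H_t(z^2)=z^1_s$. The two states therefore arise from a state of $A$, which is stable by Step 1.
\end{proof}

\subsection{The Kuramoto norm}

For any network $A$ and $\omega\in\R^N_0$, define
\begin{equation}\label{eq:norm}
\|\omega\|_A=\min\Big\{\max_jX_{jj}\ :\ X\succeq0,\ \ \sum_ka_{jk}\Im X_{jk}=\omega_j\text{ for all }j\Big\}.
\end{equation}
This is a semidefinite program. Increasing the diagonal of $X$ does not change $\omega(X)$, so $\|\cdot\|_A$ is the norm whose closed unit ball is $\mc S_A$.

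\begin{thm}\label{thm:dec}
Every distance-hereditary graph is decomposable. Every decomposable network $A$ has the maximum property, and satisfies
\[
\mc D_A=\{\omega:\|\omega\|_A<1\},\qquad \mc F_A=\{\omega:\|\omega\|_A\le1\}.
\]
In particular, the model with coupling matrix $\gamma A$ has a stable fixed point if and only if $\gamma>\|\omega\|_A$, and that fixed point is unique.
\end{thm}
\begin{proof}
Let $G$ be distance-hereditary with $N\ge4$. By Theorem \ref{thm:BM}, some vertex $v$ is pendant at a vertex $u$ or is a twin of $u$. Then $G$ is the merge of the distance-hereditary graph $G-v$, with $u$ in the role of $s$, and a graph on $\{t,u,v\}$. In the latter graph $t$ is joined to $u$ in the pendant case and to both $u$ and $v$ in the twin case, and $uv$ is an edge if it is an edge of $G$. The first claim follows by induction.

The maximum property follows from Proposition \ref{prop:base} and Theorem \ref{thm:merge}. The pair $((1,\dots,1),\omega)$ is admissible exactly when $\|\omega\|_A<1$, which gives the formula for $\mc D_A$. The compact set $\mc F_A$ lies between $\mc D_A$ and its closure $\mc S_A$, so it equals $\mc S_A$.
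\end{proof}

\begin{example}
Divide the oscillators into at most three populations, of any sizes. Suppose that for $j\neq k$ the weight $a_{jk}$ depends only on the populations of $j$ and $k$, and that the network is connected. If $N\ge4$, two vertices lie in the same population, and they can be split off as twins were above. So the network is decomposable, and Theorem \ref{thm:dec} applies whatever the coupling strengths within and between the populations.
\end{example}

The maximum property also handles power grids in which some voltage magnitudes are unknown. Let $K$ be a nonempty set of generator buses, and put $d_j=\sum_ka_{jk}$. The lossless power flow equations for $z\in\C^N$ are
\begin{equation}\label{eq:PF}
\omega(z)=\omega,\qquad |z_j|^2=x_j\quad(j\in K),\qquad d_j|z_j|^2-\kappa_j(z)=q_j\quad(j\notin K),
\end{equation}
where $\omega$ and $q$ are the active and reactive injections. The next result carries the convexity and high-voltage conclusions of \cite{DMS} from trees to a class of meshed networks.

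\begin{cor}
If $A$ is decomposable, the set of $(\omega,q)$ for which \eqref{eq:PF} is solvable is convex. When there are solutions, one of them has the largest voltage magnitude at every bus.
\end{cor}
\begin{proof}
Let $\mc X$ be the set of $X\succeq0$ with $\omega(X)=\omega$, with $X_{jj}=x_j$ on $K$, and with $d_jX_{jj}-\kappa_j(X)\le q_j$ off $K$. It contains $zz^*$ for each solution $z$, and it is nonempty for a convex set of $(\omega,q)$. It is also compact. Indeed, $\rho_j=\sqrt{X_{jj}}$ satisfies $\sum_{j\notin K}\rho_j\sum_ka_{jk}(\rho_j-\rho_k)\le\sum q_j$, and a proper principal submatrix of the Laplacian is positive definite.

Suppose that $X\in\mc X$ has maximal trace, let $X'\in\mc X$, and put $\hat x_j=\max(X_{jj},X'_{jj})$. For $\epsilon>0$, the stable state with amplitudes $\hat x_j+\epsilon$ and frequencies $\omega$ has
\[
\kappa_j^2+\omega_j^2=(\hat x_j+\epsilon)h_j^*\ge X_{jj}h_j(X)\ge\kappa_j(X)^2+\omega_j^2 ,
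\]
and likewise for $X'$. A subsequential limit $z$ as $\epsilon\to0$ thus has $\kappa_j(z)\ge\max(\kappa_j(X),\kappa_j(X'))$, so $zz^*\in\mc X$. By maximality of the trace, $X_{jj}=|z_j|^2\ge X'_{jj}$ for all $j$. If one of the inequalities defining $\mc X$ were strict at $zz^*$, we could increase the corresponding diagonal entry and remain in $\mc X$. Hence $z$ solves \eqref{eq:PF}, and both claims follow.
\end{proof}

\section{Networks that are not distance-hereditary}\label{sec:non}

Given a root vertex $r$, write $d(j)$ for the graph distance from $r$ to $j$, and put $\Lambda_m=\{j:d(j)=m\}$. The following obstruction is a form of a characterization in \cite{BM}.

\begin{lem}\label{lem:obs}
If the connected graph $G$ is not distance-hereditary, there are a root $r$, an integer $k\ge2$, and vertices $u,u'\in\Lambda_k$ and $p\in\Lambda_{k-1}$ with the following properties. The vertices $u,u'$ are joined by a path in $W=\{j:d(j)\ge k\}$, and $p$ is adjacent to $u$ but not to $u'$.
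\end{lem}
\begin{proof}
Take an induced path $r=v_0,v_1,\dots$ that is not a shortest path, and let $m$ be the first index with $d(v_{m+1})\le m$. Put $k=d(v_{m+1})$. Since the path is induced, $2\le k\le m$. Take $u=v_k$, $u'=v_{m+1}$ and $p=v_{k-1}$.
\end{proof}

\begin{prop}\label{prop:non}
If the graph of a network $A$ is not distance-hereditary, there are $\omega',\omega''\in\mc D_A$ with $\frac12(\omega'+\omega'')\notin\mc F_A$.
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{lem:obs}, and put $n=|W|$ and $y_j=\min(d(j),k-1)$. For a state with unit amplitudes,
\[
y\cdot\omega=\sum_{j<l}a_{jl}(y_j-y_l)\sin(\theta_j-\theta_l)\le M:=\sum_{j<l}a_{jl}|y_j-y_l| .
\]
Equality holds if and only if $\theta_j-\theta_l\equiv\pi/2$ on every edge with $y_j=y_l+1$. Each vertex outside $W$ is joined to $r$ by a path of such edges. So equality holds if and only if, after a rotation,
\[
\theta_j=\tfrac\pi2\,(d(j)-k+1)\qquad\text{for all }j\notin W .
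\]
The phases $\psi=\theta|_W$ remain free. Hence $\mc F_A\cap\{y\cdot\omega=M\}=\Phi(\R^n)$, where
\begin{equation}\label{eq:Phi}
\Phi(\psi)=\Phi(0)+\sum_{j\in\Lambda_k}\sin(\psi_j)\,\nu_j+\sum_{\substack{j,l\in W\\ j<l}}a_{jl}\sin(\psi_j-\psi_l)(e_j-e_l),\qquad \nu_j=\sum_{l\in\Lambda_{k-1}}a_{jl}(e_j-e_l).
\end{equation}

Let $U=(-\pi/4,\pi/4)^n$. For $\psi\in U$, no phase difference across an edge exceeds $\pi/2$ in absolute value. Multiplying all phases by a factor slightly less than one therefore gives a stable state, and so $\Phi(U)\subseteq\overline{\mc D_A}$. For $\psi\in U$, the rows of $D\Phi(\psi)$ indexed by $W$ form a Laplacian on $W$ with positive edge weights, plus a diagonal matrix that is positive on $\Lambda_k$ and zero elsewhere. Every component of $W$ meets $\Lambda_k$, so this block is invertible. Thus the range $E(\psi)$ of $D\Phi(\psi)$ has dimension $n$, and it contains no nonzero vector that vanishes on $W$.

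We claim that $E(\psi)$ is not constant on $U$. If it were always equal to $E$, we would have $\Phi(U)\subseteq\Phi(0)+E$. The sine functions in \eqref{eq:Phi} are linearly independent on $U$. So $E$ would contain every $\nu_j$, and $e_j-e_l$ for every edge $jl$ inside $W$. Summing along a path, it would contain $e_u-e_{u'}$, and hence also
\[
\frac{\nu_u}{(\nu_u)_u}-\frac{\nu_{u'}}{(\nu_{u'})_{u'}}-(e_u-e_{u'}).
\]
This vector vanishes on $W$ but not at $p$, a contradiction.

It follows that the map $(\psi,\psi')\mapsto\frac12(\Phi(\psi)+\Phi(\psi'))$ has rank at least $n+1$ at some point of $U\times U$. Its image then contains a manifold of dimension $n+1$, whereas $\Phi(\R^n)$ has Hausdorff dimension at most $n$. So some midpoint of two points of $\Phi(U)$ lies in the hyperplane $y\cdot\omega=M$ but not in $\Phi(\R^n)$, and therefore not in $\mc F_A$. Since $\mc F_A$ is closed, the two points can be replaced by nearby points of $\mc D_A$.
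\end{proof}

The same obstruction produces multistability.

\begin{prop}\label{prop:multi}
If the connected graph $G$ is not distance-hereditary, it has two distinct stable states with the same amplitudes and the same frequencies.
\end{prop}

We prove this in Appendix \ref{app:multi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:dec}, (1) implies (4). It also implies (5), by the maximum property with $x_j=m_j^2$. Clearly (4) implies (2) and (3). If (1) fails, Proposition \ref{prop:non} shows that neither $\mc D_A$ nor $\mc F_A$ is convex for any weighting, and Proposition \ref{prop:multi} shows that (5) fails.
\end{proof}

\section{Conclusions}

Trees and complete graphs have an exact convex locking condition and a unique stable state. We have shown that these features persist on precisely the distance-hereditary graphs, and that the Kuramoto norm of such a graph is the semidefinite program \eqref{eq:norm}. The constructions of \cite{BCD} that use only convexity and symmetry, such as inscribing polytopes and combining sufficient conditions, are therefore available on all of these graphs. Elsewhere, as on lattices or on any graph with an induced cycle of length five or more, $\gamma\ge\|\omega\|_A$ is still necessary for locking but is not always sufficient.

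Some questions remain. We have classified the graphs that are convex for unit weights, for some weights, and for all weights, but we have not decided every individual weighting. On a distance-hereditary graph with a long cycle, the decomposable weightings are convex and certain others are not, and we do not know a simple description of the dividing line. Our results also concern fixed points and their linear stability only; uniqueness of the stable fixed point does not exclude other attractors. Finally, the proofs rely on the fact that sinusoidal coupling acts through a single complex field, and they do not apply to coupling functions with higher harmonics.

\appendix

\section{Proof of Proposition \ref{prop:multi}}\label{app:multi}

We reduce the graph to a ring with a phase shift, on which an untwisted state and a twisted state (compare \cite{WSG}) coexist. The stable states with amplitudes $x$ and frequencies $\omega$ are the nondegenerate local minima, modulo rotation, of
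\[
\mc U(\theta)=-\sum_{j<l}a_{jl}\sqrt{x_jx_l}\cos(\theta_j-\theta_l)-\omega\cdot\theta .
\]

We use the following standard principle. Let $\mc U_\epsilon=\mc U_0+\epsilon\,\mc U_1+O(\epsilon^2)$ be a smooth family. Let $\mc M$ be a connected manifold of critical points of $\mc U_0$, along which the Hessian is positive definite in the normal directions. Then, for small $\epsilon>0$, the function $\mc U_\epsilon$ has a nondegenerate local minimum near each nondegenerate local minimum of $\mc U_1|_{\mc M}$. Indeed, minimizing over the normal directions by the implicit function theorem leaves the smooth function $\mathrm{const}+\epsilon\,\mc U_1|_{\mc M}+O(\epsilon^2)$.

\fbox{{\bf Step 1:} An induced subgraph.} In the notation of Lemma \ref{lem:obs}, let $B=\{j:d(j)\le k-2\}$, let $C$ be the component of $W$ containing $u$ and $u'$, and let $p'\in\Lambda_{k-1}$ be a neighbor of $u'$. The sets $B$ and $C$ are connected, no edge joins them, and each of the distinct vertices $p,p'$ has neighbors in both. Consider the subgraph induced on $B\cup C\cup\{p,p'\}$.

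Put $z_j=\rho>0$ on $B$. On $C$ put $z_j=1$, except that $z_{u'}=e^{\I\pi/4}$. Let $\omega^C$ be the frequency vector produced by the edges inside $C$, extended by zero. The fields that $C$ exerts on $p$ and $p'$ have the form $\eta$ and $\eta'e^{\I\phi}$, with $\eta,\eta'>0$ and $0<\phi\le\pi/4$. Set
\[
|z_p|=\epsilon/\eta,\qquad |z_{p'}|=\epsilon/\eta',\qquad \omega=\omega^C+\epsilon\tilde\omega .
\]
The principle applies with $\mc M$ parametrized by $\theta_p$, $\theta_{p'}$ and rigid rotations $\theta_B$, $\theta_C$ of the two clusters. An edge $pp'$, if present, contributes only $O(\epsilon^2)$. Put
\[
\delta_1=\theta_p-\theta_B,\qquad \delta_2=\theta_C-\theta_p,\qquad \delta_3=\theta_{p'}-\theta_C-\phi,\qquad \delta_4=\theta_B-\theta_{p'} .
\]
Modulo $2\pi$, these angles are subject only to $\sum\delta_e\equiv-\phi$. On $\mc M$ we have $\mc U_1=-\sum_ew_e\cos\delta_e-\tilde\omega\cdot\theta$, where $w_2=w_3=1$ and $w_1,w_4$ are positive multiples of $\rho$. Choose $\rho$ so that $\min(w_1,w_4)=1$. Choose $\tilde\omega$ with sum zero so that $\tilde\omega\cdot\theta=\sum_ew_e\delta_e+\mathrm{const}$ on $\mc M$.

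The critical points of $\mc U_1|_{\mc M}$ are then the points at which $w_e\sin\delta_e=w_e-c$ for all $e$ and some constant $c$. For $0\le c\le2$, take $\delta_e(c)=\arcsin(1-c/w_e)$. The sum of these angles is $2\pi$ at $c=0$. It is at most $-\pi$ at $c=2$, because three of the weights equal $1$. So it takes the values $2\pi-\phi$ and $-\phi$ at two different points of $(0,2)$. At both points all $\cos\delta_e>0$, so both are nondegenerate local minima. For small $\epsilon$ they give two distinct stable states of the subgraph.

\fbox{{\bf Step 2:} The remaining vertices.} Suppose that a connected induced subgraph has two such states, and that $v$ is a further vertex adjacent to it. The field at $v$ vanishes only on a closed, nowhere dense set of phases. Near each of the two states, $\theta\mapsto\omega$ is a local diffeomorphism modulo rotation. After perturbing $\omega$ we may therefore assume that $H_v\ne0$ in both states.

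Put $|z_v|=\epsilon$ and $\omega_v=0$. Now $\mc M$ is the circle of values of $\theta_v$, and $\mc U_1=-|H_v|\cos(\theta_v-\arg H_v)$ has a nondegenerate minimum on it. So both states persist. Adding the vertices one at a time completes the proof. \qed

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

Suppose first that $G$ has a cycle of length at least five. Extend it to a connected spanning subgraph $G'$ with no other cycle. Then $G'$ is not distance-hereditary, so Proposition \ref{prop:non} gives $\omega',\omega''\in\mc D_{G'}$ whose midpoint is not in $\mc F_{G'}$. Give the other edges of $G$ a small weight. The two stable states persist by the implicit function theorem, and by compactness the midpoint still admits no fixed point. This weighting is not convex.

For the converse we use a rank criterion. Its first step, deducing rank one from the dual matrix, is standard in optimal power flow \cite{LL,ZT}. For $y\in\R^N$, define the Hermitian matrix
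\[
M(y)_{jk}=a_{jk}(1+\I y_{jk}),\qquad y_{jk}=y_j-y_k .
\]
Then $\tr(M(y)X)=\tr(AX)+2\,y\cdot\omega(X)$.

\begin{lem}\label{lem:corank}
Suppose that every positive semidefinite matrix $P=\diag(\lambda)-M(y)$, with $\lambda,y\in\R^N$, has a kernel of dimension at most one. Then $\mc D_A=\inte\mc S_A$.
\end{lem}
\begin{proof}
Since $\mc D_A$ is open, it is contained in $\inte\mc S_A$. Let $\omega\in\inte\mc S_A$, and maximize $\tr(AX)$ over $X\succeq0$ with unit diagonal and $\omega(X)=\omega$. This problem has a positive definite feasible point: mix the identity with a matrix that realizes $(1+\epsilon)\omega$. By semidefinite duality, there is a matrix $P\succeq0$ of the stated form with $PX=0$ for every maximizer $X$. So the maximizer is unique and equals $zz^*$, with all $|z_j|=1$. The optimal value is concave in $\omega$, hence continuous on $\inte\mc S_A$. By uniqueness and compactness, $zz^*$ is continuous there too. At $\omega=0$ it is the stable state $z=(1,\dots,1)$. It remains to show that the kernel of $Q_z$ never contains a nonconstant vector $\phi$, for then $z$ is stable throughout the connected set $\inte\mc S_A$.

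Suppose that it does, and let $Y=M(\phi)-A\ne0$. Then
\[
\Im\big(\bar z_j(Yz)_j\big)=\sum_ka_{jk}\Re(z_j\bar z_k)(\phi_j-\phi_k)=0 ,
\]
so $Yz=\diag(\mu)z$ for a real vector $\mu$. The matrices
\[
P_\tau=P+\tau(\diag(\mu)-Y)=\diag(\lambda+\tau\mu)-M(y+\tau\phi),\qquad\tau\in\R,
\]
all annihilate $z$, and $P_0$ is positive definite on $z^\perp$. Since $\diag(\mu)-Y$ is nonzero, $P_\tau$ cannot be positive definite on $z^\perp$ for all $\tau$. At a value of $\tau$ nearest to $0$ where this fails, $P_\tau$ is positive semidefinite with a kernel of dimension at least two. This contradicts the hypothesis.
\end{proof}

Now let $G$ have no cycle longer than four. Phase differences in different blocks of $G$ can be chosen independently. The space $\R^N_0$ is the direct sum of the corresponding spaces for the blocks, and both $\omega(z)$ and $Q_z$ split accordingly. So $\mc D_A$ is the direct sum of the regions of the blocks, and we may assume that $G$ is a single block. Blocks with at most three vertices are covered by Theorem \ref{thm:dec}.

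A larger block contains a four-cycle. By $2$-connectivity, every vertex off this cycle lies on a path that meets the cycle only at its two distinct ends. To avoid a longer cycle, each such path must have length two and join opposite vertices. If there is such a path, then for the same reason the other two opposite vertices are joined neither by an edge nor by such a path. Hence $G$ is $K_4$, or $K_{2,n}$, or $K_{2,n}$ with an edge between its two hubs. We check the hypothesis of Lemma \ref{lem:corank} in these cases. Note that all $\lambda_j>0$, because $P\succeq0$ has a nonzero off-diagonal entry in each row.

\fbox{{\bf Case 1:} Two hubs.} Label the hubs $1,2$, and take the Schur complement of the positive diagonal block formed by the other vertices. The off-diagonal entry of the resulting $2\times2$ matrix is the negative of
\[
a_{12}(1+\I y_{12})+\sum_{j>2}\frac{a_{1j}a_{j2}}{\lambda_j}(1+\I y_{1j})(1+\I y_{j2}).
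\]
Its imaginary part is a positive multiple of $y_{12}$. If $y_{12}=0$, its real part is positive. So the Schur complement is nonzero, and $\dim\ker P\le1$.

\fbox{{\bf Case 2:} $K_4$.} Label the vertices so that $y_0\ge y_1\ge y_2\ge y_3$, and let $S\succeq0$ be the Schur complement of the entry $\lambda_0$. For $1\le j<k\le3$, put $c_{jk}=a_{j0}a_{0k}/\lambda_0$. Then
\[
-S_{jk}=a_{jk}+c_{jk}(1+y_{0j}y_{0k})+\I\,(a_{jk}+c_{jk})\,y_{jk}.
\]
This number is nonzero, with argument in $[0,\pi/2)$. Hence $-S_{12}S_{23}S_{31}$ is nonzero, with argument in $(-\pi/2,\pi)$. But a positive semidefinite matrix of rank at most one has $S_{12}S_{23}S_{31}\ge0$. So $S$ has rank at least two, and $\dim\ker P\le1$. \qed

\end{document}
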